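# The middle-third Cantor measure has a Schauder basis of exponentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The middle-third Cantor measure $\mu_3$ has no orthonormal basis, Riesz basis or frame of exponentials. We prove that it has a Schauder basis of exponentials. The frequencies can be positive integers growing arbitrarily fast, the basis constant can be arbitrarily close to $1$, and the coefficients are square summable. We also construct arbitrarily sparse exponential Schauder bases for all singular self-affine measures with integer data that do not lie in a hyperplane, and for Pisot Bernoulli convolutions.

## 1. Introduction

Write $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$ and $\widehat\mu(\xi)=\int e_\xi\,d\mu$.

### Previous results

Jorgensen and Pedersen [JP] found an orthonormal basis of exponentials for the Cantor measure with base 4, and showed that $L^2(\mu_3)$ has none. Strichartz [S] asked whether $\mu_3$ has a Fourier frame. Dutkay, Han and Weber [DHW2] considered whether it has a Riesz basis, a Schauder basis, or a frame of exponentials. The best known results are as follows.

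- There are exponential Riesz sequences in $L^2(\mu_3)$ of positive [DHW1], and even maximal [DEL], Beurling dimension.
- Herr and Weber [HW] showed that every $f\in L^2(\mu_3)$ has a norm convergent expansion $\sum_{n\ge0}a_ne_n$. Such expansions are not unique.
- In 2026, de Dios Pont, Liehr and Taylor [DLT], and independently Fu, Song and Wang [FSW], proved that $\mu_3$ has no Fourier frame. Hence it has no exponential Riesz basis.

Self-affine measures generated by Hadamard triples have orthonormal exponential bases [DHL]. An and Lai [AL] showed that in the singular case these can have Beurling dimension zero. These results do not apply to $\mu_3$, and to my knowledge the Schauder basis question has remained open.

### New results

Call $(e_{\lambda_n})_{n\ge1}$ a *$K$-basis* of $L^2(\mu)$ if every $f\in L^2(\mu)$ has a unique norm convergent expansion $f=\sum a_ne_{\lambda_n}$, and
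$$
\sup_N\Big\|\sum_{n\le N}a_ne_{\lambda_n}\Big\|\le K\|f\|,\qquad \Big(\sum_n|a_n|^2\Big)^{1/2}\le K\|f\|.
$$
Fix $\varepsilon>0$ and an arbitrary function $\Psi:[0,\infty)\to[0,\infty)$.

**Theorem 1.** *There are integers $0<\lambda_1<\lambda_2<\cdots$ with $\lambda_{n+1}>\Psi(\lambda_n)$ such that $(e_{\lambda_n})$ is a $(1+\varepsilon)$-basis of $L^2(\mu_3)$.*

This is sharp in two respects. A basis with constant $1$ would be orthogonal, contrary to [JP]. An unconditional basis would be a Riesz basis, contrary to [DLT, FSW].

Call a measure *symmetric* if it is invariant under $x\mapsto 2m-x$ for some $m$. Call two measures *comparable* if each is at most a constant times the other.

**Theorem 2.** *Let $\mu$ be a compactly supported probability measure on $\mathbb R^d$ such that:*

*(H1) there are $k_n\in\mathbb R^d$ and $c_0\in\mathbb C$, $0<|c_0|<1$, with $\widehat\mu(\xi+k_n)\to c_0\widehat\mu(\xi)$ for every $\xi$;*

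*(H2) the exponentials are linearly independent in $L^2(\mu)$. (For $d=1$ this follows from (H1).)*

*Then, for some $K$, the space $L^2(\mu)$ has a $K$-basis $(e_{\lambda_n})$ with $\lambda_n\in\mathbb R^d$ and $|\lambda_{n+1}|>\Psi(|\lambda_n|)$. If $\mu$ is symmetric, or is not comparable to any symmetric measure, one can take $K=1+\varepsilon$.*

**Corollary 3.** *Theorem 2 applies to the following measures.*

*(a) The law of $\sum_{j\ge1}R^{-j}b_j$, whenever it is singular and not carried by an affine hyperplane. Here $R\in M_d(\mathbb Z)$ is expansive, and the $b_j$ are i.i.d. with any finitely supported distribution on $\mathbb Z^d$.*

*(b) The Bernoulli convolution, that is, the law of $\sum_{j\ge1}\pm\theta^{-j}$, for any irrational Pisot number $\theta$.*

Part (a) needs no Hadamard triple, separation condition or equal weights.

### Method and credit

The starting point is the key idea of An and Lai [AL]. A singular self-affine measure has $\widehat\mu(k)\ne0$ for some integer $k\neq0$. Adding $(R^t)^nk$ therefore moves a frequency arbitrarily far while retaining a fixed fraction of its correlations, and a fixed fraction suffices for completeness. Hypothesis (H1) isolates this property.

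In [AL], orthogonality comes from a Hadamard triple. Here the distant shifts must do two further jobs. They turn any finite set of exponentials into a block with basis constant near $1$ (Section 3). They also produce spans of exponentials that nearly contain a given vector and are nearly orthogonal to all earlier blocks (Sections 5–7).

Building a basis from almost orthogonal conditional blocks follows the scheme of Freeman, Powell and Taylor [FPT] for non-negative bases; see also [FLT]. The incidence arguments in Sections 5 and 6 are versions of von Staudt's constructions in projective geometry.

## 2. A model for distant frequencies

Assume (H1) and (H2), and put $H=L^2(\mu)$ and $c=|c_0|$. Let $Z_n=(c/c_0)e_{k_n}$. Trigonometric polynomials are dense in $L^1(\mu)$, so (H1) says that
$$
Z_n\to c\quad\text{and}\quad \overline{Z_n}\to c\qquad\text{weak* in }L^\infty(\mu).\tag{1}
$$
Since $|Z_n|=1>c$, it follows that $|k_n|\to\infty$ and that $\mu$ has no atoms. For $d=1$ the support is thus an infinite compact set, which gives (H2) by analyticity.

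Fix a subgroup $\Gamma\subset\mathbb R^d$ that contains all $k_n$ and whose exponentials are complete in $H$. We will use $\Gamma=\frac12\mathbb Z$ for Theorem 1 and $\Gamma=\mathbb R^d$ for Theorem 2. An *exponential space* is the span of finitely many $e_\gamma$ with $\gamma\in\Gamma$; we allow $\{0\}$. The orthogonal projection onto $F$ is denoted by $P_F$.

Let $z_1,z_2,\dots$ be independent random variables taking the values $c\pm\sqrt{1-c^2}$ with equal probability. Then $\mathbb Ez_i=c$ and $\mathbb Ez_i^2=1$. For finite $S\subset\mathbb N$ put $z_S=\prod_{i\in S}z_i$, so that
$$
\mathbb E z_Sz_T=c^{|S\triangle T|}.
$$
The $z_S$ are linearly independent: for $S\subset\{1,\dots,M\}$ their Gram matrix is a tensor power of $\begin{pmatrix}1&c\\c&1\end{pmatrix}$.

Let $\mathcal H$ be the Hilbert space of square integrable $H$-valued random variables. It contains $H$ as the constants, and $\mathbb E$ is the orthogonal projection onto $H$.

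**Lemma 2.1.** *Let $x_s=z_{S_s}g_s$ be finitely many vectors, with $g_s\in H$ and $S_s\subset\{1,\dots,M\}$. Define their realizations in $H$ by $x_s'=g_s\prod_{i\in S_s}Z_{n_i}$. The Gram matrix of $(x_s')$ is as close as we wish to that of $(x_s)$, provided $n_1,\dots,n_M$ are chosen in this order, each sufficiently large in terms of the earlier ones.*

*Proof.* The factors with $i\in S_s\cap S_t$ cancel in $\langle x'_s,x'_t\rangle$. Applying (1) to each remaining factor gives
$$
\lim_{n_1\to\infty}\cdots\lim_{n_M\to\infty}\langle x_s',x_t'\rangle=c^{|S_s\triangle S_t|}\langle g_s,g_t\rangle=\langle x_s,x_t\rangle.\qquad\square
$$

A vector of $H$ is its own realization. The realization of $z_Se_\gamma$ is a unimodular constant times $e_\lambda$, where
$$
\lambda=\gamma+\sum_{i\in S}k_{n_i}.\tag{2}
$$

If $W$ is spanned by finitely many independent vectors $x_s$, then $\langle P_Wh,h'\rangle$ depends continuously on the inner products among the $x_s$, $h$ and $h'$. Realization therefore approximately preserves these numbers for any finitely many $h,h'\in H$.

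## 3. Blocks with basis constant near one

**Proposition 3.1.** *Let $0<\delta<1$, let $\gamma_1,\dots,\gamma_J\in\Gamma$, and let $f$ be a unit vector in the span of the $e_{\gamma_j}$. There are vectors $x_{ij}=z_{S_{ij}}e_{\gamma_j}$, for $1\le i\le L$ and $1\le j\le J$, with the following properties.*

*(a) $\|\sum a_{ij}x_{ij}\|^2\ge(1-\delta)\sum|a_{ij}|^2$ for all scalars $a_{ij}$.*

*(b) Every initial partial sum, in lexicographic order, has squared norm at most $(1+\delta)\|\sum a_{ij}x_{ij}\|^2$.*

*(c) The span $W$ of the $x_{ij}$ satisfies $\|P_Wf\|^2\ge\delta/6$.*

*(d) Each $S_{ij}$ contains a private index, belonging to none of the other sets. The parity of $|S_{ij}|$ can be prescribed as a function of $j$.*

*Proof.* **Construction.** Choose an even $r_0$ with $b:=c^{r_0}\le\frac12$. Choose $r_j\ge1$ of the prescribed parities so that $\beta_j:=c^{r_j}$ satisfies $\sum_{j=1}^J\beta_j^2\le\delta/32$.

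Let $L_k$ be the power of two with $1\le b^{2k}L_k<2$. Then $L_0=1$, and $L_{k+1}/L_k>2$, so $L_{k+1}\ge4L_k$. For a large integer $D$, choose a multiple $L$ of $L_{D-1}$ with
$$
\frac\delta2\le\frac{b^{2D}L}{(1-b^2)D}\le\delta.\tag{3}
$$
This is possible because consecutive multiples change the middle term by less than $1/D$.

For $0\le k<D$, let $\mathcal I_k$ be the partition of $\{1,\dots,L\}$ into intervals of length $L_k$. To each of these intervals $I$ attach a product $\zeta_I$ of $r_0$ of the variables $z_l$. To each pair $(i,j)$ attach a product $\zeta_{ij}$ of $r_j$ of them. Use no variable twice. Put
$$
\alpha_i=\prod_{I\ni i}\zeta_I,\qquad x_{ij}=\zeta_{ij}\,\alpha_i\,e_{\gamma_j}.
$$
Property (d) is clear.

**The norm.** Let $\kappa$ be the first level at which $i$ and $i'$ lie in the same interval, with $\kappa=D$ if there is none. Then
$$
\mathbb E\alpha_i\alpha_{i'}=b^{2\kappa}=(1-b^2)\sum_{k=\kappa}^{D-1}b^{2k}+b^{2D}.
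$$
Given $a=(a_{ij})$, put $f_i=\sum_j\beta_ja_{ij}e_{\gamma_j}$ and $f_I=\sum_{i\in I}f_i$. Expanding the square gives
$$
\Big\|\sum a_{ij}x_{ij}\Big\|^2=\Delta(a)+\Phi(a)+b^{2D}\Big\|\sum_if_i\Big\|^2,\tag{4}
$$
where
$$
\Delta(a)=\sum_{i,j}(1-\beta_j^2)|a_{ij}|^2,\qquad \Phi(a)=(1-b^2)\sum_{k<D}b^{2k}\sum_{I\in\mathcal I_k}\|f_I\|^2.
$$
This proves (a).

By Cauchy–Schwarz, $\|\sum_i f_i\|^2\le Lb^{2k}\sum_{I\in\mathcal I_k}\|f_I\|^2$ for each $k<D$. Averaging over $k$ and using (3), we get
$$
b^{2D}\Big\|\sum_if_i\Big\|^2\le\delta\,\Phi(a).\tag{5}
$$

**Proof of (b).** Let $a'$ be $a$ truncated at some position in row $i=n$, and define $f_i'$ and $f_I'$ from $a'$. If $n\notin I$, then $f'_I$ is $f_I$ or $0$.

Let $I_k\in\mathcal I_k$ contain $n$, let $I_{-1}=\emptyset$, and put $t_l=\big(\sum_{i\in I_l\setminus I_{l-1}}\|f_i'\|^2\big)^{1/2}$. Writing $|a|$ for the Euclidean norm, we have $\sum t_l^2\le\frac\delta{32}|a|^2$ and
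$$
L_k^{-1/2}\|f'_{I_k}\|\le\sum_{l\le k}(L_l/L_k)^{1/2}t_l\le\sum_{l\le k}2^{l-k}t_l.
$$
Young's inequality gives $\sum_kb^{2k}\|f'_{I_k}\|^2\le8\sum t_l^2\le\frac\delta4|a|^2$. Hence $\Phi(a')\le\Phi(a)+\frac\delta4|a|^2$. Apply (4) and (5) to $a'$, and use $\Delta(a)\ge|a|^2/2$:
$$
\Big\|\sum a'_{ij}x_{ij}\Big\|^2\le\Delta(a)+(1+\delta)\Phi(a)+\frac\delta2|a|^2\le(1+\delta)\big(\Delta(a)+\Phi(a)\big).
$$
By (4), this proves (b).

**Proof of (c).** Write $f=\sum_j\beta_j\phi_je_{\gamma_j}$, take $a_{ij}=\phi_j$, and let $x=\sum a_{ij}x_{ij}$. Then $f_i=f$ and $\mathbb Ex=b^DLf$. Thus $X:=|\langle x,f\rangle|^2=b^{2D}L^2$.

By (3), $\Phi(a)\le2(1-b^2)DL\le4X/\delta$. Also $X/L\to\infty$ as $D\to\infty$, so $\Delta(a)\le L|\phi|^2\le X$ for large $D$. By (4), $\|x\|^2\le6X/\delta$, which proves (c). $\square$

## 4. A criterion for the existence of a basis

Let $\mathcal Q$ be the closure of $\{P_F:F\text{ an exponential space}\}$ in the weak operator topology. Call a finite-dimensional subspace $F\subset H$ *attainable* if $P_F\in\mathcal Q$. Call a vector $v$ attainable if $\mathbb Cv$ is.

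The weak operator topology is metrizable on bounded sets, and weak convergence of orthogonal projections to an orthogonal projection is strong. So $F$ is attainable exactly when $P_{F_n}\to P_F$ strongly for some exponential spaces $F_n$. The set of attainable vectors is closed, and is invariant under multiplication by scalars and by $e_\gamma$, $\gamma\in\Gamma$.

**Proposition 4.1.** *Suppose that $e_\gamma-P_Ee_\gamma$ is attainable for every exponential space $E$ and every $\gamma\in\Gamma$. Then $H$ has a $(1+\varepsilon)$-basis $(e_{\lambda_n})$ with $\lambda_n\in\Gamma$ and $|\lambda_{n+1}|>\Psi(|\lambda_n|)$.*

*Proof.* Fix a small $\delta\in(0,\frac14)$.

**One step.** Let $E$ be the span of the exponentials chosen so far. Let $\gamma\in\Gamma$ with $e_\gamma\notin E$, and let $\eta>0$. Let $f$ be the normalization of $e_\gamma-P_Ee_\gamma$.

Since $f$ is attainable and $f\perp E$, there is an exponential space $F$ with $\|P_F|_E\|<\eta$ and $\|P_Ff\|^2>6/7$. Apply Proposition 3.1 to the exponentials spanning $F$ and the vector $P_Ff/\|P_Ff\|$. The elements of $W$ take values in $F$, so $P_Wh=P_WP_Fh$ for $h\in H$. Therefore
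$$
\|P_W|_E\|<\eta,\qquad\|P_Wf\|^2>\delta/7.
$$

Realize the $x_{ij}$ by Lemma 2.1. Their Gram matrix is positive definite, so we obtain a block of exponentials, with span $G$, such that:

- properties (a) and (b) of Proposition 3.1 hold with $2\delta$ in place of $\delta$;
- $\|P_G|_E\|<\eta$ and $\|P_Gf\|^2>\delta/7$.

The last inequality gives
$$
\operatorname{dist}(e_\gamma,E+G)^2\le(1-\delta/7)\operatorname{dist}(e_\gamma,E)^2.\tag{6}
$$

To obtain the growth condition, number the variables so that one private index of each $x_{ij}$ comes at the end, in lexicographic order. When the corresponding term of (2) is chosen, all other terms of that frequency and all earlier frequencies are already fixed. Since $|k_n|\to\infty$, the frequency can be made as large as we wish.

**Iteration.** Let $\gamma$ run through a countable subset of $\Gamma$ whose exponentials are complete, visiting each element infinitely often. Add a block whenever $e_\gamma$ is not in the current span. By (6), the resulting sequence is complete.

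Choose the successive values of $\eta$ so that $\prod(1+\eta_k)\le1+\delta$ and $\prod(1-\eta_k)\ge1-\delta$. If $g_k$ lies in the span of the $k$th block, induction gives
$$
(1-\delta)\sum\|g_k\|^2\le\Big\|\sum g_k\Big\|^2\le(1+\delta)\sum\|g_k\|^2
$$
for finite sums. Hence every finite sum $g=\sum a_ne_{\lambda_n}$ satisfies
$$
\Big\|\sum_{n\le N}a_ne_{\lambda_n}\Big\|^2\le\frac{(1+\delta)(1+2\delta)}{1-\delta}\|g\|^2,\qquad \sum|a_n|^2\le\frac{\|g\|^2}{(1-\delta)(1-2\delta)}.
$$
A complete sequence of nonzero vectors with uniformly bounded partial sum operators is a Schauder basis. Both bounds extend to $H$ by continuity. Taking $\delta$ small finishes the proof. $\square$

## 5. Operations on attainable subspaces

A *model space* is a finite sum $W=\sum_Sz_SF_S\subset\mathcal H$, over distinct sets $S$, with each $F_S$ attainable.

For any finite-dimensional $W\subset\mathcal H$, let $Q_W=\mathbb EP_W|_H$. If $A$ is an injective linear map from a Hilbert space onto $W$, then
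$$
Q_W=(\mathbb EA)(A^*A)^{-1}(\mathbb EA)^*.\tag{7}
$$
In particular, the range of $Q_W$ is $\mathbb EW$.

**Lemma 5.1.** *If $W$ is a model space, then $Q_W\in\mathcal Q$.*

*Proof.* If all $F_S$ are exponential spaces, then $W$ has a basis of vectors $z_Se_\gamma$. The claim follows from Lemma 2.1 and the remarks after it.

In general, let $\mathcal S$ be the finite family of sets that occur. Define $A:H^{\mathcal S}\to\mathcal H$ by $A(f_S)=\sum z_Sf_S$. Since the $z_S$ are linearly independent, $A^*A$ is bounded below. With $P=\bigoplus P_{F_S}$ we have
$$
P_W=AP\,(PA^*AP+I-P)^{-1}PA^*.
$$
The inverse is bounded uniformly in $P$, so this expression is strongly continuous in $P$. Now approximate each $P_{F_S}$ strongly by projections onto exponential spaces. $\square$

Let $\mathcal C$ be the set of finite-rank operators that are norm limits of operators $tQ_W$, with $t>0$ and $W$ a model space. It is closed under positive multiples and under norm limits of finite rank. The next lemma amplifies an arbitrarily small operator $Q_W$.

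**Lemma 5.2.** *The range of every $B\in\mathcal C$ is attainable.*

*Proof.* Let $A$ be an isometry onto a model space $W$, and put $U=\mathbb EA$. Then $\|U\|\le1$ and $Q:=Q_W=UU^*$.

Take $N$ copies of $A$ using disjoint sets of variables. Multiply each copy by a product of $r\ge1$ further variables, again using none twice. With $\beta=c^r$, independence shows that the resulting maps satisfy
$$
\mathbb EA_j=\beta U,\qquad A_j^*A_j=I,\qquad A_i^*A_j=\beta^2U^*U\quad(i\ne j).
$$
The range $W'$ of $A'=(A_1,\dots,A_N)$ is a model space. We have $A'^*A'\ge(1-\beta^2)I$. On vectors with $N$ equal components, $A'^*A'$ acts as $I+(N-1)\beta^2U^*U$. By (7),
$$
Q_{W'}=N\beta^2Q\,\big(I+(N-1)\beta^2Q\big)^{-1}.
$$
Let $r,N\to\infty$ with $N\beta^2\to t$. Lemma 5.1 gives $tQ(I+tQ)^{-1}\in\mathcal Q$ for every $t>0$.

Passing to norm limits, $sB(I+sB)^{-1}\in\mathcal Q$ for all $B\in\mathcal C$ and $s>0$. As $s\to\infty$, these operators converge to the projection onto the range of $B$. $\square$

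**Lemma 5.3.** *If $F$ and $F'$ are attainable, so are $F+F'$ and $F\cap F'$. If moreover $F\neq\{0\}$ and $F\cap F'=\{0\}$, then $\mathcal C$ contains the operator $B_{F,F'}$ given by*
$$
\langle B_{F,F'}h,h\rangle=\max\big\{|\langle h,f\rangle|^2:\ f\in F,\ f'\in F',\ \|f+f'\|\le1\big\}.\tag{8}
$$

*Proof.* For $W=z_1F+z_2F'$, the range of $Q_W$ is $F+F'$. So $F+F'$ is attainable by Lemma 5.2.

For the other claims, let $S$ range over subsets of $\{1,\dots,2r\}$. For $1\le\ell\le r$ put
$$
W=\sum_{|S|=r}z_SF+\sum_{|S|=r+\ell}z_SF',\qquad u_a=\sum_{|S|=r+a}z_S.
$$
Permutations of $z_1,\dots,z_{2r}$ act unitarily on $\mathcal H$, preserve $W$, and fix $H$. For $h\in H$, the vector $P_Wh$ is therefore invariant, and so lies in $W_0=u_0F+u_\ell F'$. Thus $Q_W=Q_{W_0}$.

The number $\mathbb Eu_au_b$ is the coefficient of $s^{r+a}t^{r+b}$ in $(1+cs+ct+st)^{2r}$. Divided by $(2+2c)^{2r}$, it is the probability that a random walk on $\mathbb Z^2$ is at $(r+a,r+b)$ after $2r$ steps. The step distribution has support $\{0,1\}^2$ and mean $(\frac12,\frac12)$. By the local central limit theorem, for fixed $a,b$ this probability is asymptotic to $C/r$, with $C>0$ independent of $a,b$.

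Consequently, for fixed $\ell$ and $r\to\infty$,
$$
\frac{\|u_\ell\|}{\|u_0\|}\to1,\qquad\frac{\mathbb Eu_0u_\ell}{\|u_0\|\|u_\ell\|}\to1.
$$
On the other hand, $\mathbb Eu_\ell=\binom{2r}{r+\ell}c^{r+\ell}\le c^\ell\,\mathbb Eu_0$.

Put $u=u_0/\|u_0\|$ and $u'=u_\ell/\|u_\ell\|$. Letting $\ell\to\infty$, with $r$ growing fast enough, we get
$$
\rho:=\mathbb Euu'\to1,\qquad \rho<1,\qquad\kappa:=\mathbb Eu'/\mathbb Eu\to0.
$$

On the external direct sum $F\oplus F'$ define
$$
A(f,f')=uf+u'f',\qquad T(f,f')=f+f',\qquad U_\kappa(f,f')=f+\kappa f'.
$$
Then $A^*A=\rho T^*T+(1-\rho)I$ and $\mathbb EA=(\mathbb Eu)U_\kappa$. By (7),
$$
U_\kappa\big(\rho T^*T+(1-\rho)I\big)^{-1}U_\kappa^*\in\mathcal C.\tag{9}
$$
Multiplying by $1-\rho$ and passing to the limit gives $U_0P_{\ker T}U_0^*\in\mathcal C$. The range of this operator is $U_0(\ker T)=F\cap F'$, which is therefore attainable.

If $F\cap F'=\{0\}$, then $T$ is injective and (9) itself converges to $U_0(T^*T)^{-1}U_0^*$. This operator has the quadratic form (8). $\square$

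We will use the following consequence repeatedly.

**Exchange rule.** *If $v=v_1+v_2=v_3+v_4$, where the $v_i$ are attainable and span a three-dimensional space, then $v$ is attainable.*

Indeed, $\operatorname{span}(v_1,v_2)\cap\operatorname{span}(v_3,v_4)$ is attainable, contains $v$, and has dimension at most one.

Call two vectors *linked* if all their real linear combinations are attainable.

**Lemma 5.4.** *Let $v_1,\dots,v_N$ be linearly independent attainable vectors, and suppose each $v_n$ with $n>1$ is linked to an earlier one. Then all their real linear combinations are attainable.*

*Proof.* Use induction on $N$, and let $v_N$ be linked to $v_k$ with $k<N$. It suffices to treat $u+v_N$, where $u$ is a real combination of the earlier vectors. If $u\in\mathbb Rv_k$, this is the hypothesis. Otherwise $u,v_k,v_N$ are linearly independent, and the exchange rule applies to $u+v_N=(u-v_k)+(v_k+v_N)$. $\square$

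## 6. Proof of Theorem 1

Translating a measure only multiplies exponentials by unimodular constants. So let $\mu$ be the Cantor measure centred at $0$. It is symmetric, is supported in $[-\frac12,\frac12]$, and has $\widehat\mu(\xi)=\prod_{j\ge1}\cos(2\pi3^{-j}\xi)$. With $k_n=9^n/2$,
$$
\widehat\mu(\xi+k_n)=\widehat\mu\big(9^{-n}\xi+\tfrac12\big)\prod_{j\le2n}\cos(2\pi3^{-j}\xi)\longrightarrow\widehat\mu(\tfrac12)\,\widehat\mu(\xi).
$$
Since $\widehat\mu(\frac12)=\prod_{j\ge1}\cos(\pi3^{-j})\in(0,1)$, (H1) holds.

Take $\Gamma=\frac12\mathbb Z$ and $w=e_{1/2}$. The function $w$ maps the support injectively into the closed right half of the unit circle. By the theorems of Stone–Weierstrass and Runge, polynomials in $w$ are dense in $H$. By symmetry, all inner products $\langle w^k,w^l\rangle$ are real.

**Step 1: the coefficients of the orthogonal polynomials nearly alternate.** Apply Gram–Schmidt to $1,w,w^2,\dots$. This gives an orthonormal basis $\varphi_n(w)=\sum_kp_{n,k}w^k$ of $H$ with real coefficients. We have $p_{n,n}\ge1$, and we set $p_{n,k}=0$ for $k\notin[0,n]$. We claim that
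$$
\sum_k(p_{n,k}+p_{n,k+1})^2=o\Big(\sum_kp_{n,k}^2\Big)\qquad(n\to\infty).\tag{10}
$$

The zeros $a$ of $\varphi_n$, counted with multiplicity, are the eigenvalues of multiplication by $w$ compressed to the polynomials of degree less than $n$. Hence $|a|\le1$ and $\operatorname{Re}a\ge0$. Taking traces,
$$
s_n:=\sum_a\operatorname{Re}a=\sum_{k<n}\int(\operatorname{Re}w)\,|\varphi_k(w)|^2\,d\mu\longrightarrow\infty.
$$
The limit is infinite because a nonzero positive multiplication operator on a non-atomic $L^2$ space has infinite trace. Put $\sigma_n=s_n+\sum_a|a|^2$.

Let $q(t)=|\varphi_n(-e^{it})|/|\varphi_n(-1)|$. The zeros are invariant under conjugation, and
$$
|e^{it}+a|^2|e^{it}+\bar a|^2=|1+a|^4-4(1+|a|^2)(\operatorname{Re}a)(1-\cos t)-4|a|^2\sin^2t.
$$
Since $1\le|1+a|^4\le16$, we obtain $q^4=\prod_a(1-x_a)$, where $0\le x_a\le1$ and
$$
\tfrac14\big((\operatorname{Re}a)(1-\cos t)+|a|^2\sin^2t\big)\le x_a\le4(\operatorname{Re}a+|a|^2)\,t^2.
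$$
Using $1-\cos t\ge\frac12\sin^2t$, it follows that
$$
1-4\sigma_nt^2\le q(t)^4\le\exp\Big(-\frac{s_n}8(1-\cos t)-\frac{\sigma_n}{16}\sin^2t\Big).
$$
For large $n$ we therefore have, with an absolute constant $C$,
$$
\int_{-\pi}^\pi q^2\,dt\ge\frac1{C\sqrt{\sigma_n}},\qquad\int_{-\pi}^\pi(1-\cos t)\,q^2\,dt\le\frac{16}{s_n}\int_{-\pi}^\pi e^{-\sigma_n(\sin^2t)/32}\,dt\le\frac C{s_n\sqrt{\sigma_n}}.
$$
Parseval's identity on the circle, applied to $\varphi_n(w)$ and $(1+w)\varphi_n(w)$, now gives (10).

**Step 2: $1-w$ is attainable.** Put $\mathbf p_k=(p_{n,k})_{0\le n\le N}$. Since $\sum_kp_{n,k}^2\ge1$, summing (10) over $n\le N$ gives
$$
\sum_{0\le k<N}|\mathbf p_k+\mathbf p_{k+1}|^2=o\Big(\sum_{0\le k<N}\big(|\mathbf p_k|^2+|\mathbf p_{k+1}|^2\big)\Big)\qquad(N\to\infty).
$$
So we can choose $k=k(N)\in[0,N-1]$ with $|\mathbf p_k+\mathbf p_{k+1}|=o(|\mathbf p_k|)$.

Let $F=\operatorname{span}(1,w)$ and $F'=\operatorname{span}\{w^l:-k\le l\le N-k,\ l\ne0,1\}$. The functions $w^{-k}\varphi_n(w)$, $0\le n\le N$, form an orthonormal basis of $F+F'$. Hence (8) becomes
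$$
\langle B_{F,F'}h,h\rangle=\big|\langle h,1\rangle\mathbf p_k+\langle h,w\rangle\mathbf p_{k+1}\big|^2.
$$
Divided by $|\mathbf p_k|^2$, this converges to $|\langle h,1-w\rangle|^2$, uniformly for $\|h\|\le1$. By Lemmas 5.3 and 5.2, $1-w$ is attainable.

**Step 3: all real combinations of powers of $w$ are attainable.** Multiplying by $w^k$ shows that $w^k-w^{k+1}$ is attainable. By the exchange rule and induction on $l-k$, so is
$$
w^k-w^l=(w^k-w^{l-1})+(w^{l-1}-w^l).
$$

Let $\mathcal T$ be the set of real $t\ne0$ such that $w^k-tw^l$ is attainable for all integers $k\ne l$. It contains $1$ and is closed under reciprocals. Let $f,g,h$ be distinct powers of $w$, and let $s,t\in\mathcal T$. Apply the exchange rule successively to
$$
\begin{aligned}
f-stg&=(f-sh)+s(h-tg),\\
(f-g)-h&=(f-h)-g,\\
g+h&=f-(f-g-h),\\
f-(1+t)g&=(f-g-h)+(h-tg)\qquad(t\neq-1).
\end{aligned}
$$
These show that $\mathcal T$ is a multiplicative group, contains $-1$, and contains all positive integers. So it contains all nonzero rationals. The attainable vectors form a closed set, so any two powers of $w$ are linked. Lemma 5.4 proves the claim.

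**Conclusion.** The Gram matrix of the exponentials is real. Therefore $e_\gamma-P_Ee_\gamma$ is a real combination of powers of $w$, and Proposition 4.1 applies.

In its proof, use Proposition 3.1(d) to arrange $|S_{ij}|\equiv2\gamma_j\pmod2$. Each $k_n$ is half an odd integer, so all the frequencies (2) are integers. Since $k_n\to+\infty$, they can be chosen positive and increasing. $\square$

## 7. Proof of Theorem 2

Now let $\Gamma=\mathbb R^d$.

**Lemma 7.1.** *There is $m\in\mathbb R^d$ such that every vector in the real span $V$ of the functions $v_\gamma(x)=e_\gamma(x-m)$, $\gamma\in\mathbb R^d$, is attainable. If $\mu$ is symmetric, $m$ can be taken to be its centre.*

*Proof.* **Choice of $m$.** Fix a coordinate $y=x_j$. By (H2), its distribution has infinite support, contained in some interval $[-R,R]$. Let $\pi_n$ be the monic orthogonal polynomial of degree $n$ for this distribution. Let $y_1,\dots,y_n\in[-R,R]$ be its zeros, and $m^{(n)}$ their mean.

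The zeros of $\pi_n$ and $\pi_{n+1}$ interlace, so $|(n+1)m^{(n+1)}-nm^{(n)}|\le R$. Hence $m^{(n+1)}-m^{(n)}\to0$. Let $m_j$ be a limit point of $(m^{(n)})$. It is then a limit point along both even and odd $n$.

This defines $m=(m_1,\dots,m_d)$. If $\mu$ is symmetric, so are the zeros, and $m$ is the centre.

**An asymptotic formula.** Let $\mathcal P_n\subset H$ be the polynomials in $y$ of degree less than $n$. By Newton's interpolation formula and the Hermite–Genocchi formula, $e^{2\pi i\theta y}$ is congruent modulo $\mathcal P_n$ to
$$
\frac{(2\pi i\theta)^n}{n!}\,\pi_n(y)\int e^{2\pi i\theta(\tau_0y+\tau_1y_1+\dots+\tau_ny_n)}\,d\tau.
$$
Here $d\tau$ is the uniform probability measure on the simplex $\{\tau_k\ge0,\ \sum\tau_k=1\}$. Under this measure, $\tau_0y+\sum_{k\ge1}\tau_ky_k$ has mean $(y+nm^{(n)})/(n+1)$ and variance at most $R^2/(n+2)$.

Thus, along any subsequence with $m^{(n)}\to m_j$,
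$$
(I-P_{\mathcal P_n})\,e^{2\pi i\theta(y-m_j)}=\frac{(2\pi i\theta)^n}{n!}\big(\pi_n+o(\|\pi_n\|)\big),\tag{11}
$$
where the error is in norm and is uniform for bounded $\theta$.

**Linking two frequencies.** Suppose $\gamma-\gamma'=h\mathbf u_j$, where $h>0$ and $\mathbf u_j$ is the $j$th coordinate vector. Let $t\ne0$ be real. Let $n\to\infty$ along a subsequence as above, with $(-1)^n=\operatorname{sign}t$. Choose $\theta_n\in(0,h)$ with $(\theta_n-h)^n=t\theta_n^n$. Put
$$
F=\operatorname{span}(v_\gamma,v_{\gamma'}),\qquad F_n'=v_{\gamma-\theta_n\mathbf u_j}\,\mathcal P_n.
$$

The space $\mathcal P_n$ is attainable. Indeed, the functions $\big((e^{2\pi isy}-1)/(2\pi is)\big)^k$, $0\le k<n$, span an exponential space and converge to the independent functions $y^k$ as $s\to0$. Hence $F_n'$ is attainable. Also $F\cap F_n'=\{0\}$, by analyticity in $y$.

By (11), for $a,a'\in\mathbb C$,
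$$
\frac{n!}{(2\pi\theta_n)^n\|\pi_n\|}\operatorname{dist}(av_\gamma+a'v_{\gamma'},F_n')\longrightarrow|a+ta'|.
$$
Let $M_n$ be the positive operator on $F$ with quadratic form $\operatorname{dist}(\cdot,F_n')^2$. Positive multiples of $M_n$ thus converge to a rank-one operator whose kernel is spanned by $v_{\gamma'}-tv_\gamma$.

By (8), $B_{F,F_n'}=M_n^{-1}P_F$. Since $\dim F=2$, the operators $B_{F,F_n'}/\|B_{F,F_n'}\|$ converge to the projection onto that kernel. By Lemma 5.2, $v_{\gamma'}-tv_\gamma$ is attainable. So $v_\gamma$ and $v_{\gamma'}$ are linked.

Finally, any finite subset of $\mathbb R^d$ can be enlarged and ordered so that each point after the first differs from an earlier point in exactly one coordinate. Apply (H2) and Lemma 5.4. $\square$

We now prove Theorem 2 in three cases.

**Case 1: $\mu$ is symmetric.** The inner products $\langle v_\gamma,v_{\gamma'}\rangle$ are real, so $v_\gamma-P_Ev_\gamma\in V$ for every exponential space $E$. Proposition 4.1 applies.

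**Case 2: $\mu$ is comparable to a symmetric probability measure $\mu'$.** Conditions (1) and (H2) depend only on the measure class. So Case 1 gives a basis of $L^2(\mu')$. This is the space $H$ with an equivalent norm, so the basis is a $K$-basis of $H$ for some $K$.

**Case 3: $\mu$ is not comparable to a symmetric measure.** We show that every trigonometric polynomial $f\ne0$ is attainable.

Let $\tilde\mu$ be the image of $\mu$ under $x\mapsto2m-x$. Each $u\in V$ satisfies $u(2m-x)=\overline{u(x)}$. Hence
$$
\|u+iu'\|_{L^2(\tilde\mu)}=\|u-iu'\|_{L^2(\mu)}\qquad(u,u'\in V).
$$
Suppose that $\|u\|\le C\|u+iu'\|$ in $H$ for all $u,u'\in V$. Then $\|g\|_{L^2(\tilde\mu)}\le(2C+1)\|g\|_{L^2(\mu)}$ for all trigonometric polynomials $g$, and hence for all continuous $g$. So $\tilde\mu\le(2C+1)^2\mu$. Reflecting gives the reverse bound. Thus $\mu$ is comparable to the symmetric measure $(\mu+\tilde\mu)/2$, a contradiction.

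There are therefore $u_n,u_n'\in V$ with $\|u_n\|\to\infty$ and $\|u_n+iu_n'\|\to0$. Multiplying both by the same $v_\gamma$ preserves these properties. By Lemma 2.1, applied to $z_Su_n$ with $|S|$ large, we can choose $\gamma$ so that $v_\gamma u_n$ has arbitrarily small inner products with any finitely many given vectors. So we may assume that $u_n/\|u_n\|\to0$ weakly.

Write $f=g+ig'$ with $g,g'\in V$. The space $G_n=\operatorname{span}(g+u_n,\,g'+u_n')$ is attainable by Lemmas 7.1 and 5.3. It is spanned by the two vectors
$$
f+(u_n+iu_n')\qquad\text{and}\qquad\frac{g+u_n}{\|g+u_n\|}.
$$
The first converges to $f$ in norm. The second is a unit vector converging weakly to $0$. Orthogonalizing them shows that $P_{G_n}\to P_{\mathbb Cf}$ in the weak operator topology. Hence $f$ is attainable, and Proposition 4.1 applies. $\square$

## 8. Proof of Corollary 3

**(a)** Let $B$ be the support of $b_1$. After translating $\mu$ we may assume $0\in B$. The sets $K_n=R^{-n}\operatorname{supp}\mu$ decrease to $\{0\}$, span $\mathbb R^d$, and satisfy $K_n+R^{-n}B=K_{n-1}$.

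To prove (H2), let $X$ be the span of finitely many exponentials, viewed as functions on $\mathbb R^d$. Let $X_n$ consist of the elements of $X$ vanishing on $K_n$. These spaces increase, so they are eventually equal to some $X_\infty$.

The translations preserving $X_\infty$ form a closed subgroup of $\mathbb R^d$. For all large $n$ it contains $R^{-n}B$, and hence also $K_n$. A closed subgroup agrees near $0$ with a linear subspace, so this subgroup is $\mathbb R^d$. All elements of $X_\infty$ vanish at $0$, so $X_\infty=\{0\}$. Thus $X_0=\{0\}$, which is (H2).

For (H1) we follow [AL]. Since $\mu$ is singular, its image on $\mathbb R^d/\mathbb Z^d$ is not Haar measure. So $\widehat\mu(k)\ne0$ for some $k\in\mathbb Z^d\setminus\{0\}$. By (H2), $|\widehat\mu(k)|<1$. The function $M(\xi)=\mathbb Ee^{2\pi i\xi\cdot b_1}$ is $\mathbb Z^d$-periodic, so
$$
\widehat\mu\big(\xi+(R^t)^nk\big)=\widehat\mu\big((R^t)^{-n}\xi+k\big)\prod_{j=1}^nM\big((R^t)^{-j}\xi\big)\longrightarrow\widehat\mu(k)\,\widehat\mu(\xi).
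$$

**(b)** This is Erdős's argument [E]. We have
$$
\widehat\mu(\xi+\theta^n)=\prod_{j\ge1}\cos2\pi(\xi\theta^{-j}+\theta^{n-j}).
$$
The distance from $\theta^l$ to $\mathbb Z$ decays exponentially as $|l|\to\infty$. We may therefore drop $\theta^{n-j}$ for $j\le n/2$, and drop $\xi\theta^{-j}$ for $j>n/2$, with total error $o(1)$.

The limit is $c_0\widehat\mu(\xi)$, where $c_0=\prod_{l\in\mathbb Z}\cos(2\pi\theta^l)$. This product converges absolutely, and $\theta^l$ is irrational for $l\ne0$. Hence $0<|c_0|<1$, and (H1) holds. $\square$

## References

[AL] L.-X. An and C.-K. Lai, *Arbitrarily sparse spectra for self-affine spectral measures*, Anal. Math. 49 (2023), 19–42.

[DEL] D. Dutkay, S. Emami and C.-K. Lai, *Existence and exactness of exponential Riesz sequences and frames for fractal measures*, arXiv:1809.06541.

[DHL] D. Dutkay, J. Haussermann and C.-K. Lai, *Hadamard triples generate self-affine spectral measures*, Trans. Amer. Math. Soc. 371 (2019), 1439–1481.

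[DHW1] D. Dutkay, D. Han and E. Weber, *Bessel sequences of exponentials on fractal measures*, arXiv:1008.4304.

[DHW2] D. Dutkay, D. Han and E. Weber, *Iterative approximations of exponential bases on fractal measures*, arXiv:1109.4669.

[DLT] J. de Dios Pont, L. Liehr and M. A. Taylor, *Cantor measures with odd base do not admit Fourier frames*, arXiv:2607.08656.

[E] P. Erdős, *On a family of symmetric Bernoulli convolutions*, Amer. J. Math. 61 (1939), 974–976.

[FLT] D. Freeman, L. Liehr and M. A. Taylor, *Structured coordinate systems in $L^p(\mathbb R)$*, arXiv:2610.18709.

[FPT] D. Freeman, A. M. Powell and M. A. Taylor, *A Schauder basis for $L_2$ consisting of non-negative functions*, arXiv:2003.09576.

[FSW] X.-Y. Fu, Z.-J. Song and W.-J. Wang, *A Walsh-quotient obstruction for Fourier frames on odd reciprocal-power Bernoulli convolutions*, arXiv:2607.10547.

[HW] J. E. Herr and E. S. Weber, *Fourier series for singular measures*, arXiv:1503.04856.

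[JP] P. Jorgensen and S. Pedersen, *Dense analytic subspaces in fractal $L^2$-spaces*, J. Anal. Math. 75 (1998), 185–228.

[S] R. Strichartz, *Mock Fourier series and transforms associated with certain Cantor measures*, J. Anal. Math. 81 (2000), 209–238.
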